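\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{Survival probability in wedges for the periodic Lorentz gas with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar periodic Lorentz gas with infinite horizon, killed when it leaves a half-plane or an obtuse wedge. First, we prove that the probability of surviving $n$ collisions in a wedge of opening $\pi/p$, $1\le p<2$, is asymptotic to a multiple of $n^{-p/2}(\log n)^{\gamma-p/2}$. The exponent $\gamma$ is given by a formula involving the corridors and a Green--Kubo matrix. The logarithm cancels in half-planes, but its exponent is unbounded over obtuse wedges. We also obtain the conditional limit law, and sharp two-sided estimates with explicit boundary decay for both the collision map and the flow.
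\end{abstract}

\section{Introduction}

The periodic Lorentz gas is one of the few mechanical systems in which diffusion can be derived from the equations of motion. A point particle moves with unit speed in a periodic array of convex scatterers and is reflected elastically. If the sample has an absorbing boundary, the basic quantity is the survival probability, that is, the probability that the particle is still in the sample after $n$ collisions. In this paper, we determine this probability for half-planes and obtuse wedges when the horizon is infinite, so that the free flights are unbounded.

When the horizon is finite, the rescaled trajectory converges to Brownian motion \cite{BS}. In this case Dolgopyat, Sz\'asz and Varj\'u \cite{DSV} proved that the survival probability in a half-strip is asymptotic to $c/\sqrt n$, and Dolgopyat and N\'andori \cite{DN} proved that the conditioned trajectory converges to the Brownian meander. See \cite{GQX} for H\"older observables of hyperbolic systems conditioned to stay in a half-line.

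When the horizon is infinite, the flight length has a tail of order $t^{-2}$, and the displacement after $n$ collisions is of order $\sqrt{n\log n}$. This was predicted by Bleher \cite{Bl} and proved by Sz\'asz and Varj\'u \cite{SV}. The invariance principle is due to Chernov and Dolgopyat \cite{CD}. See \cite{PT,MPT,BT} for sharp local limit theorems, local large deviations and laws of the iterated logarithm. These results concern the motion without absorption. As far as we know, the order of the survival probability has not been determined, even for a half-plane.

For random walks in a cone, Denisov and Wachtel \cite{DW1,DW2} proved that the survival probability is asymptotic to $cn^{-p/2}$, where $p$ is the degree of the positive harmonic function of the cone. Their moment assumptions are stronger than finite variance. Walks attracted to a rotationally invariant stable law of index less than $2$ were treated in \cite{CDPW}. Steps with a tail of order $t^{-2}$ belong to neither class, and the answer has a different form. At distance $r$ from the vertex the effective diffusion coefficient is of order $\log r$, while the longest flights and the correlations between flights contribute terms of order one. The relative size $1/\log r$ of these terms is not summable over dyadic scales. They are invisible in the invariance principle, but they accumulate to a power of the logarithm, which we compute.

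\medskip

We write $f\asymp g$ if the ratio $f/g$ lies between two positive constants, and $f\sim g$ if it tends to $1$. We put $a\wedge b:=\min\{a,b\}$ and $a\vee b:=\max\{a,b\}$. The Lipschitz constant of $g$ is denoted by $\Lip(g)$.

\medskip

Let $\Omega\subset\R^2/\Z^2$ be a finite union of convex scatterers with disjoint closures, $C^3$ boundaries and non-vanishing curvature. Let $T$ be the collision map and $\mu$ its smooth invariant probability measure. We label the periodic copies of each scatterer by $\Z^2$, denote by $\kappa$ the change of the label in one flight, and set
\[
S_n:=\sum_{j=0}^{n-1}\kappa\circ T^j .
\]
The $n$-th collision takes place within a bounded distance of $S_n$. By time reversal, $\kappa$ and $-\kappa$ have the same law. A \emph{corridor} is a maximal open strip in the plane that meets no scatterer. Our only assumption is the usual non-degeneracy condition:
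\begin{description}
\item[(IH)] There are two non-parallel corridors.
\end{description}
Up to lattice translations there are finitely many corridors. A corridor $\mathsf C$ has a width $d_{\mathsf C}$ and is parallel to a primitive lattice vector $l_{\mathsf C}e_{\mathsf C}$, where $|e_{\mathsf C}|=1$. Let $\cV$ be the list, with repetitions, of the vectors $\pm d_{\mathsf C}\,(l_{\mathsf C}/(2|\partial\Omega|))^{1/2}e_{\mathsf C}$. We define a symmetric measure $\Pi$ and a positive definite matrix $\Sigma$ by
\[
\int g\,d\Pi:=\sum_{v\in\cV}\int_0^\infty g(tv)\,\frac{2\,dt}{t^3},\qquad \Sigma:=\sum_{v\in\cV}vv^{\top}.
\]
From now on we apply the linear map $\Sigma^{-1/2}$ to $\kappa$, to $\cV$ and to all positions. \emph{Distances and angles are measured in the new coordinates.} Thus $\Sigma=I$ and
\begin{equation}\label{e:iso}
\int_{t_1<|z|\le t_2}zz^{\top}\,\Pi(dz)=2\log(t_2/t_1)\,I,\qquad 0<t_1<t_2 .
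\end{equation}
The next term of the covariance is the Green--Kubo matrix
\begin{equation}\label{e:GK}
\Sigma_0:=\lim_{t\to\infty}\Big(\int_{|\kappa|\le t}\kappa\kappa^{\top}d\mu-2(\log t) I\Big)
+\lim_{y\uparrow1}\sum_{j\ge1}y^j\,(\Sigma_j+\Sigma_j^{\top}),
\end{equation}
where $\Sigma_j:=\int\kappa\,(\kappa\circ T^j)^{\top}d\mu$ for $j\ge1$. Both limits exist by Lemma \ref{L:D} below.

Let $W$ be an open wedge of opening $\pi/p$, $p\ge1$, with vertex at the origin. After a rotation, $W=\{re^{i\theta}:r>0,\ 0<\theta<\pi/p\}$. For $x\in W$, let $\delta(x)$ be the distance from $x$ to $W^c$, and let
\[
\tau_x:=\inf\{n\ge1:\ x+S_n\notin W\}.
\]
Except in Corollary \ref{C:acute}, we assume that $1\le p<2$. Put $u(re^{i\theta}):=r^p\sin p\theta$ in $W$ and $u:=0$ outside $W$. For $x\in W$ define
\begin{equation}\label{e:A}
\cA u(x):=\frac12\tr\big(\Sigma_0\nabla^2u(x)\big)+\lim_{t\downarrow0}\int_{|z|>t}\big(u(x+z)-u(x)\big)\,\Pi(dz).
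\end{equation}
The integral converges at infinity because $p<2$. The limit exists because $\Pi$ is symmetric, $u$ is harmonic in $W$ and \eqref{e:iso} holds. Finally, let
\begin{equation}\label{e:gamma}
\gamma:=\frac1\pi\int_0^{\pi/p}\cA u(e^{i\theta})\sin(p\theta)\,d\theta,\qquad
c_p:=\frac{2^{2-p/2}\,\Gamma(1+p/2)}{\pi\,\Gamma(1+p)} ,
\end{equation}
and let $\nu$ be the probability measure with density proportional to $u(y)e^{-|y|^2/2}$.

Our first main result is the exact asymptotic behavior of the survival probability.

\begin{thm}\label{T:main}
Suppose that {\bf (IH)} holds and $1\le p<2$. There is a function $V:W\to[0,\infty)$ with the following properties.
\begin{description}
\item{\rm (1)} For every $x\in W$,
\[
\lim_{n\to\infty}n^{p/2}(\log n)^{p/2-\gamma}\,\mu(\tau_x>n)=2^{-\gamma}c_p\,V(x).
\]
\item{\rm (2)} As $\delta(x)\to\infty$,
\[
V(x)\sim u(x)\,\big(\log\delta(x)\big)^{-1/2}\big(\log|x|\big)^{1/2-\gamma}.
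\]
In particular, $V(x)>0$ when $\delta(x)$ is large.
\item{\rm (3)} If $V(x)>0$, the law of $S_n/\sqrt{n\log n}$ under $\mu(\,\cdot\mid\tau_x>n)$ converges weakly to $\nu$.
\end{description}
\end{thm}

The second main result is uniform in time and in the starting point. For $t\ge0$, let
\[
U(t):=\frac{t+3}{\sqrt{\log(t+3)}},\qquad G(t):=(t+3)^{p-1}\big(\log(t+3)\big)^{1/2-\gamma},\qquad a_t:=\sqrt{t\log(t+2)},
\]
and for $t\ge1$ and $x\in W$, let
\begin{equation}\label{e:Psi}
\Psi(t,x):=\Big(1\wedge\frac{U(\delta(x))}{U(a_t)}\Big)\Big(1\wedge\frac{G(|x|)}{G(a_t)}\Big).
\end{equation}
Denote by $\mathsf x_t$ the position at time $t$ of a particle which starts, with law $\mu$, from a scatterer with label $0$. Let $\widetilde\tau_x:=\inf\{t\ge0: x+\mathsf x_t\notin W\}$.

\begin{thm}\label{T:two}
Suppose that {\bf (IH)} holds and $1\le p<2$. There is $r_0>0$ such that the following estimates hold uniformly in $x\in W$ with $\delta(x)\ge r_0$.
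\begin{description}
\item{\rm (1)} $\mu(\tau_x>n)\asymp\Psi(n,x)$ for all integers $n\ge1$.
\item{\rm (2)} $\mu(\widetilde\tau_x>t)\asymp\Psi(t,x)$ for all $t\ge1$.
\end{description}
\end{thm}

The next proposition shows that the logarithmic factor disappears in half-planes, and that it is really present in general.

\begin{prop}\label{P:gamma}
\begin{description}
\item{\rm (1)} If $p=1$, then $\gamma=1/2$.
\item{\rm (2)} If the bisector of $W$ contains a vector of $\cV$, then $\gamma\ge c/(2-p)-C$, where $c,C>0$ depend only on $\Omega$.
\end{description}
\end{prop}

Since $c_1=\sqrt{2/\pi}$, we obtain the following corollary. It says that long flights do not change the finite horizon law $n^{-1/2}$ in a half-plane. They change only the boundary decay.

\begin{cor}\label{C:half}
If $W$ is a half-plane, of any slope, then $\sqrt{\pi n}\,\mu(\tau_x>n)\to V(x)$ for every $x\in W$, and $V(x)\sim\delta(x)/\sqrt{\log\delta(x)}$ as $\delta(x)\to\infty$.
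\end{cor}

The restriction $p<2$ cannot be dropped, because the polynomial exponent saturates.

\begin{cor}\label{C:acute}
If $p\ge2$ and $W$ contains a vector of $\cV$, then $\mu(\tau_x>n)=n^{-1+o(1)}$ for every $x\in W$.
\end{cor}

\begin{remark}
We do not identify the slowly varying factor for $p\ge2$, and we do not treat non-convex wedges. For the flow we prove two-sided bounds only.
\end{remark}

Several of our tools are known. The decomposition of a Young tower into independent cycles is due to Zweim\"uller \cite{Zw} and Korepanov \cite{Ko}. To estimate a non-local operator near the boundary, we subtract the half-plane profile at the nearest boundary point, as is done for jump processes in \cite{BGR} and \cite[Proposition 3.4]{GKK}. For these processes the survival probability is estimated by the ratio of a boundary decay function to $\sqrt t$, and \eqref{e:Psi} has the same form when $p=1$. The plan of constructing a harmonic function of the killed walk first, and of deducing the tail from it, follows \cite{DW1,DW2}. The new ingredient is a pair of explicit barriers which carry two different logarithms, one of the distance to the boundary and one of the distance to the vertex. The exponent $\gamma$ appears as the solvability condition of an ordinary differential equation in the angular variable.

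The paper is organized as follows. In Section \ref{S:reg}, we cut the sequence of flights into independent cycles and estimate their law. Section \ref{S:u} deals with the function $\cA u$, the angular corrector and Proposition \ref{P:gamma}. In Section \ref{S:bar}, we construct the barriers and a harmonic function of the killed walk. Sections \ref{S:up} and \ref{S:low} contain the upper bound, the lower bound and the exact asymptotics for this walk. In Section \ref{S:gas}, we return to the Lorentz gas and prove the main results.

Throughout, we fix exponents $p<q<s<2$ with $s-1>q/2$. The letters $c,C,\eps$ denote positive constants which depend only on $\Omega$, $W$, $q$ and $s$, unless another dependence is indicated. They may change from line to line, and $\eps<1$. Derivatives of locally Lipschitz functions are understood almost everywhere.

\section{Regeneration of $S_n$}\label{S:reg}

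In this section, we reduce the problem to a walk with independent steps. We use three known facts about the billiard.

\begin{description}
\item[(B1)] \emph{Young tower} (\cite{Yo,Ch,SV}; see the summary in \cite[Section 2]{MPT}). There are a probability space $(Y,m)$ with a metric bounded by $1$, a countable partition $\alpha$ of $Y$, and an ergodic measure-preserving map $\Phi$ which sends each $a\in\alpha$ bijectively onto $Y$. The inverse branches of $\Phi$ contract the metric by a factor $\vartheta<1$, and the logarithms of their Jacobians have a common Lipschitz constant $C_0>0$. Each $a\in\alpha$ carries a word of $\sigma(a)\ge1$ vectors, and $\int e^{c\sigma}dm<\infty$. If these words are read along the orbits of the tower of height $\sigma$ over $\Phi$, equipped with its ergodic invariant probability, the resulting sequence has the law of $(\kappa\circ T^j)_{j\ge0}$ under $\mu$.
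\item[(B2)] \emph{Long flights} (\cite{SV}, \cite[Section 4]{PT}). Every sufficiently long flight crosses one of the finitely many corridors from one side to the other, at a small angle.
\item[(B3)] \emph{Two long flights} (\cite[Lemma 16]{SV}; see also \cite[Section 3]{MPT}). Let $\|\cdot\|$ be the maximum norm of the lattice. For every $A>0$ there are $c,C>0$ such that, for all integers $N\ge2$ and $1\le j\le A\log N$,
\[
\mu\big(\|\kappa\|=N,\ \|\kappa\circ T^j\|\ge cN^{4/5}\big)\le CN^{-3-2/45}.
\]
\end{description}

We first put the known tail of $\kappa$ (see \cite[Lemma 4.2]{PT}) into the form that we need.

\begin{lem}\label{L:tail}
If $t\ge1$ and $g$ is a Lipschitz function which vanishes on $B(0,t)$, then
\begin{equation}\label{e:tail}
\Big|\int g(\kappa)\,d\mu-\int g\,d\Pi\Big|\le C\Lip(g)\,t^{-2}.
\end{equation}
In particular, $\mu(|\kappa|>t)\le Ct^{-2}$, and $t^2\mu(\kappa/t\in\cdot)\to\Pi$ vaguely on $\R^2\setminus\{0\}$.
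\end{lem}

\begin{proof}
The statement is invariant under linear maps, so we use the original coordinates. Fix a corridor $\mathsf C$ and $e=\pm e_{\mathsf C}$. Both sides of $\mathsf C$ touch a periodic row of scatterers. Hence an oriented line that makes a small angle $\varphi$ with $e$ meets a scatterer within a bounded distance before it enters $\mathsf C$ and after it leaves $\mathsf C$. It therefore contains exactly one flight that crosses $\mathsf C$, and for this flight
\[
\kappa=ye+O(1),\qquad y:=d_{\mathsf C}/|\sin\varphi| .
\]
The measure $2|\partial\Omega|\,\mu$ is induced by the invariant measure on oriented lines. So the flights with angle in $d\varphi$ have $\mu$-measure $l_{\mathsf C}|\sin\varphi|\,d\varphi/(2|\partial\Omega|)$. Adding the two signs of $\varphi$, we find that $y$ has the density
\[
\frac{l_{\mathsf C}d_{\mathsf C}^2}{2|\partial\Omega|}\,\frac2{y^3}\,\big(1+O(y^{-2})\big)
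\]
for large $y$. The leading term is the contribution of the corresponding $v\in\cV$ to $\Pi$. Each of the two error terms changes the integral of $g$ by $O(\Lip(g)t^{-2})$. By {\bf (B2)}, this proves \eqref{e:tail} for large $t$. For bounded $t$ both integrals are $O(\Lip(g))$.
\end{proof}

The next lemma is a consequence of \cite{Zw,Ko}. We include the short coupling argument, which follows \cite{KKM}.

\begin{lem}\label{L:reg}
There is a random word $(\xi_0,\dots,\xi_{L-1})$, called a cycle, such that $L\ge1$, $\E e^{cL}<\infty$, and the following holds. Let $(\xi_j)_{j\ge0}$ be the concatenation of independent cycles, and let $\lambda:=\E L$. Then, for every non-negative measurable $\varphi$,
\begin{equation}\label{e:cycle}
\int\varphi(\kappa,\kappa\circ T,\dots)\,d\mu=\frac1\lambda\,\E\sum_{j=0}^{L-1}\varphi(\xi_j,\xi_{j+1},\dots).
\end{equation}
\end{lem}

\begin{proof}
Put $H:=2C_0/(1-\vartheta)$ and $H':=\vartheta H+C_0<H$. Choose $\eta\in(0,e^{-H'})$ with $H'/(1-\eta e^{H'})\le H$. Suppose that $y\in Y$ has a density $\psi$ with $\Lip(\log\psi)\le H$. Given $y\in a$, the point $\Phi y$ has a density $\psi_a$ with $\Lip(\log\psi_a)\le H'$. Thus $\psi_a\ge e^{-H'}$, and
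\[
\psi_a=\eta+(1-\eta)\widetilde\psi_a,\qquad \Lip(\log\widetilde\psi_a)\le H,
\]
where $\widetilde\psi_a$ is a probability density.

Start with $\psi=1$ and repeat the following step. Draw a letter $a$ with probability $\int_a\psi\,dm$, and toss an independent coin with success probability $\eta$. Replace $\psi$ by $1$ after a success and by $\widetilde\psi_a$ after a failure. By induction, the letters have the law of the itinerary of a point with law $m$. The successes cut them into independent, identically distributed blocks. A cycle is the concatenation of the words carried by the letters of one block. Since always $\psi\le e^H$, for small $c$ we have
\[
\E e^{cL}\le\sum_{n\ge1}\eta(1-\eta)^{n-1}\Big(1+e^H\int(e^{c\sigma}-1)\,dm\Big)^n<\infty .
\]

By {\bf (B1)}, the sequence $(\xi_j)$ has the law of the sequence read from the base of the tower. The base has positive measure. So Birkhoff's theorem shows that, for bounded $\varphi$, the averages of $\varphi(\xi_j,\xi_{j+1},\dots)$ over $j<n$ converge almost surely to the left side of \eqref{e:cycle}. By the ergodic theorem for the independent cycles, they converge to the right side.
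\end{proof}

Let $\xi_*$ be the first longest flight of a cycle, and put
\[
X:=\sum_{j<L}\xi_j,\qquad K:=\sum_{j<L}|\xi_j|,\qquad R:=K-|\xi_*| .
\]
Every partial sum of the cycle lies within distance $R$ of $0$ or of $X$. We compare the law of $X$ with $\Pi$ by means of the finite signed measure
\[
\cD g:=\lambda^{-1}\E g(X)-\int_{|z|>1}g\,d\Pi .
\]

\begin{lem}\label{L:mom}
We have $\E X=0$, $\E R^{2+\eps}<\infty$ and $\p(K>t)\le Ct^{-2}$. If $t\ge1$ and $g$ is a Lipschitz function which vanishes on $B(0,t)$, then
\begin{equation}\label{e:Dg}
|\cD g|\le C\Lip(g)\,t^{-1-\eps}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:cycle}, $\E X=\lambda\int\kappa\,d\mu=0$ and $\p(|\xi_*|>t)\le\lambda\mu(|\kappa|>t)\le Ct^{-2}$. Choose $A$ with $\p(L>A\log t)\le Ct^{-3}$. We sum {\bf (B3)} over $t<N\le t^{6/5}$ and use Lemma \ref{L:tail} for $N>t^{6/5}$. For large $t$ this gives
\[
\mu(\|\kappa\|>t,\ \|\kappa\circ T^j\|>t)\le Ct^{-2-2/45},\qquad 1\le j\le A\log t .
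\]
By \eqref{e:cycle} again, a cycle contains two flights longer than $t$ with probability at most $Ct^{-2-1/45}$. The variable $R$ is at most $L$ times the length of the second longest flight. Hence H\"older's inequality gives $\E R^{2+\eps}<\infty$, and the tail bound for $K$ follows.

For $g$ as in the statement,
\[
\Big|g(X)-\sum_{j<L}g(\xi_j)\Big|\le2\Lip(g)\,R\,\mathbf 1_{\{K>t\}} .
\]
By H\"older's inequality, $\E[R;K>t]\le Ct^{-2(1+\eps)/(2+\eps)}$, and the exponent is less than $-1$. Now \eqref{e:Dg} follows from \eqref{e:cycle} and \eqref{e:tail}.
\end{proof}

Fix a smooth function $0\le\chi\le1$ which equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. Put $\cD^*g:=\lim_{j\to\infty}\cD(g\,\chi(2^{-j}\cdot))$ whenever the limit exists. If $g$ is integrable with respect to $|\cD|$, then $\cD^*g=\cD g$.

\begin{lem}\label{L:D}
Suppose that $g$ is locally Lipschitz, $g(0)=0$, and $|\nabla g(z)|\le \mathsf m(|z|)$ for a non-decreasing function $\mathsf m$. Then $\cD^*g$ exists and
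\begin{equation}\label{e:Dstar}
|\cD^*g|\le C\sum_{j\ge1}\mathsf m(2^j)\,2^{-j(1+\eps)},
\end{equation}
provided that the series converges. Moreover, the limits in \eqref{e:GK} exist, $\cD^*(z)=0$, and $\cD^*(zz^{\top})=\Sigma_0$.
\end{lem}

\begin{proof}
For $j\ge1$, the function $g\cdot(\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot))$ vanishes on $B(0,2^{j-1})$ and has Lipschitz constant at most $C\mathsf m(2^{j+1})$. Also $|\cD(g\chi)|\le C\mathsf m(2)$. Summing \eqref{e:Dg} over $j$ gives \eqref{e:Dstar}. The identity $\cD^*(z)=0$ holds because $X$ is centered and $\Pi$ is symmetric.

Let $g_t(z):=zz^{\top}\chi(z/t)$. The second derivatives of $g_t$ are bounded uniformly in $t$, so
\[
\Big|g_t(X)-\sum_{j<L}g_t(\xi_j)\Big|\le C\sum_{i<j<L}|\xi_i||\xi_j|\le CKR .
\]
By Lemma \ref{L:mom} and H\"older's inequality, $\E[KR]<\infty$. Dominated convergence and \eqref{e:cycle} yield
\[
\cD^*(zz^{\top})=\lim_{t\to\infty}\Big(\int g_t(\kappa)\,d\mu-\int_{|z|>1}g_t\,d\Pi\Big)+\frac1\lambda\,\E\sum_{i,j<L,\ i\ne j}\xi_i\xi_j^{\top}.
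\]
The limit on the right exists, since by \eqref{e:tail} the bracket changes by $O(1/t)$ between $t$ and $2t$. By \eqref{e:iso} and the vague convergence in Lemma \ref{L:tail}, it equals the first limit in \eqref{e:GK}. Next, for $0<y<1$, formula \eqref{e:cycle} and the independence of the cycles give
\[
\lambda\sum_{j\ge1}y^j\Sigma_j=\E\sum_{i<j<L}y^{j-i}\xi_i\xi_j^{\top}
+\frac{\E\big[\sum_{i<L}y^{L-i}\xi_i\big]\;\E\big[\sum_{j<L}y^{j}\xi_j\big]^{\top}}{1-\E y^L},
\]
and all sums converge absolutely. Since $\E X=0$ and $\E[LK]<\infty$, the numerator is $O((1-y)^2)$. The denominator is at least $1-y$. We conclude by letting $y\uparrow1$.
\end{proof}

Let $(L_k,X_k,K_k)$, $k\ge1$, be the variables attached to independent cycles. Under $\p_x$, put $Z_k:=x+X_1+\dots+X_k$. Let $\zeta$ be the index of the first cycle during which the path $x+\xi_0+\dots+\xi_j$ visits $W^c$. The transition operator of the killed walk is
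\[
Qf(x):=\E_x[f(Z_1);\zeta>1],\qquad x\in W .
\]
Let $M_k$ be the largest distance of the path from its starting point during the first $k$ cycles, and put $b_k:=\sqrt\lambda\,a_k$.

\begin{lem}\label{L:wip}
The process $(Z_{\lfloor kt\rfloor}-Z_0)/b_k$ converges in law to standard planar Brownian motion, and $\max_{i\le k}K_i/b_k\to0$ in probability. Moreover, $\|M_k\|_s\le Ca_k$ for $k\ge1$.
\end{lem}

\begin{proof}
By Lemmas \ref{L:mom} and \ref{L:D}, $\E[XX^{\top};|X|\le t]=2\lambda(\log t)I+O(1)$, $\E[|X|;|X|>t]\le C/t$ and $k\,\p(K>t)\le Ck/t^2$. The first two claims follow by truncation from the functional Lindeberg theorem. Truncation at level $t\ge2$ and Chebyshev's inequality give $\p(|Z_k-Z_0|>t)\le Ckt^{-2}\log t$. Integrating over $t\ge a_k$, we get $\|Z_k-Z_0\|_s\le Ca_k$. The last claim now follows from Doob's inequality and from $\|\max_{i\le k}K_i\|_s\le C\sqrt k$.
\end{proof}

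\section{Analysis on $u$}\label{S:u}

In this section, we estimate $\cA u$ and solve an equation in the angular variable. For $x=re^{i\theta}\in W$ put
\[
\rho(x):=r\sin p\theta,\qquad\text{so that}\qquad u=\rho\,r^{p-1},\quad \delta\le\rho\le2\delta,\quad |\nabla^j\rho|\le Cr^{1-j}.
\]
We also use the operator $\cH\phi:=\Delta\phi+2\nabla\log u\cdot\nabla\phi$. Since $u$ is harmonic in $W$,
\begin{equation}\label{e:Hexp}
\Delta(ue^\phi)=ue^\phi\big(\cH\phi+|\nabla\phi|^2\big).
\end{equation}
For a function $w$ of $\theta$ alone,
\begin{equation}\label{e:Hw}
\cH w=r^{-2}\big(w''+2p\cot(p\theta)\,w'\big),\qquad\text{while}\qquad \cH\log r=2p\,r^{-2}.
\end{equation}
Taking $w=\log\sin p\theta$ and using $1\le p<2$, we obtain
\begin{equation}\label{e:Hrho}
\cH\log\rho=r^{-2}\big(p^2\cot^2p\theta+p(2-p)\big)\ge p(2-p)\,\rho^{-2}.
\end{equation}

The function $\cA u$ is homogeneous of degree $p-2$ and locally Lipschitz in $W$. Near the boundary it behaves as in a half-plane.

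\begin{lem}\label{L:Au}
For $x\in W$ with $|x|=1$ and $\delta=\delta(x)$,
\[
\Big|\cA u(x)-\frac{u(x)}{2\delta^2}\Big|\le C\log\frac2\delta,\qquad |\nabla\cA u(x)|\le\frac C{\delta^2}.
\]
If $p=1$, then $\cA u(x)=1/(2\delta(x))$ for all $x\in W$.
\end{lem}

\begin{proof}
For the function $y\mapsto y_2\vee0$, the symmetry of $\Pi$ and $\Sigma=I$ show that the right side of \eqref{e:A}, at a point with $x_2=\delta$, equals
\begin{equation}\label{e:halfplane}
\sum_{v\in\cV,\ v_2<0}\int_{\delta/|v_2|}^\infty(t|v_2|-\delta)\,\frac{2\,dt}{t^3}=\sum_{v\in\cV,\ v_2<0}\frac{v_2^2}\delta=\frac1{2\delta}.
\end{equation}
This proves the last claim.

Now let $p$ be general. Split the integral in \eqref{e:A} at $|z|=\delta/2$. In the inner part, the linear and quadratic Taylor terms of $u$ integrate to zero. The derivatives of $u$ of order at most four are bounded on $B(x,3\delta/4)$. Hence the inner part and the trace term are bounded, together with their gradients, in $B(x,\delta/4)$. Since $|\nabla u(y)|\le p|y|^{p-1}$, the outer part and its gradient are $O(\delta^{-2})$. This proves the gradient estimate, and also the first estimate when $\delta\ge1/4$.

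Suppose that $\delta<1/4$. The two sides of $W$ play the same role, so we may assume that $\delta=x_2$. In $B(x,1/2)$ we have $u(y)=(y_2\vee0)\,\widetilde u(y)$, where $\widetilde u$ is smooth with bounded derivatives. Put
\[
\psi(y):=u(y)-\widetilde u(x)\,(y_2\vee0).
\]
Then $\psi(x)=0$, and $\psi$ is harmonic with bounded derivatives in $B(x,\delta/2)$. Moreover, $|\psi(x+z)|\le C|z|^2$ for $\delta/2\le|z|\le1/2$, and $|\psi(x+z)|\le C|z|^p$ for $|z|\ge1/2$. So the right side of \eqref{e:A}, applied to $\psi$, is $O(\log(2/\delta))$. Since $\widetilde u(x)=u(x)/\delta$, the first estimate follows from \eqref{e:halfplane}.
\end{proof}

In particular, the integral in \eqref{e:gamma} converges. Define a function $\omega$ on $(0,\pi/p)$ by
\begin{equation}\label{e:omega}
r^{-2}\omega(\theta):=\frac{\cA u}u-\frac12\,\cH\log\rho .
\end{equation}
On the unit circle, $\cH\log\rho=\delta^{-2}+O(1)$ by \eqref{e:Hrho}. So the leading singularities in \eqref{e:omega} cancel, and Lemma \ref{L:Au} gives
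\begin{equation}\label{e:omegabd}
|\omega(\theta)|\le\frac C{\sin p\theta}\log\frac2{\sin p\theta},\qquad |\omega'(\theta)|\le\frac C{\sin^3p\theta}.
\end{equation}
From now on we write $\beta:=1/2-\gamma$.

\begin{lem}\label{L:w}
There is a bounded function $w$ on $(0,\pi/p)$, with $w''$ locally Lipschitz, such that
\begin{equation}\label{e:ode}
w''+2p\cot(p\theta)\,w'+2p\beta=-\omega
\end{equation}
and $|w^{(j)}(\theta)|\le C(\sin p\theta)^{-j}$ for $j=1,2,3$.
\end{lem}

\begin{proof}
By \eqref{e:gamma} and \eqref{e:Hrho},
\[
\int_0^{\pi/p}(\omega+2p\beta)\sin^2(p\theta)\,d\theta=\pi\gamma-\frac\pi2+\pi\beta=0 .
\]
Define $w$ by $w(\pi/(2p))=0$ and
\[
w'(\theta)\sin^2p\theta=-\int_0^\theta(\omega(t)+2p\beta)\sin^2(pt)\,dt=\int_\theta^{\pi/p}(\omega(t)+2p\beta)\sin^2(pt)\,dt .
\]
Then \eqref{e:ode} holds. We use the first integral near $0$ and the second near $\pi/p$. By \eqref{e:omegabd}, $|w'|\le C\log(2/\sin p\theta)$, so $w$ is bounded. The bounds for $w''$ and $w'''$ follow from \eqref{e:ode} and \eqref{e:omegabd}.
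\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gamma}]
If $p=1$, then $\cA u(e^{i\theta})\sin\theta=1/2$ by Lemma \ref{L:Au}. This proves (1).

For (2), let $v\in\cV$ lie on the bisector, and put $e:=v/|v|$. The function $\delta$ is concave and homogeneous on $W$, so
\begin{equation}\label{e:super}
\delta(x+y)\ge\delta(x)+\delta(y),\qquad x,y\in W .
\end{equation}
Since $u\ge\delta^p$ and $\delta(e)\ge2^{-1/2}$, we get $u(x+te)\ge t^p/2$. For $|x|=1$, split \eqref{e:A} at $|z|=\delta(x)/2$, as in the proof of Lemma \ref{L:Au}. With constants independent of $p$,
\[
\cA u(x)\ge-C-u(x)\,\Pi\big(|z|>\delta(x)/2\big)+|v|^2\int_1^\infty u(x+te)\,\frac{2\,dt}{t^3}\ge-\frac C{\delta(x)}+\frac{|v|^2}{2-p}.
\]
It remains to insert this into \eqref{e:gamma} and to use $\sin p\theta\le2\delta(e^{i\theta})$.
\end{proof}

\section{Barriers and a harmonic function for $Z$}\label{S:bar}

In this section, we construct a $Q$-harmonic function and find its growth. Put
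\[
h(x):=U(\delta(x))\,G(|x|),\qquad F(t):=U(t)G(t)\sim t^p(\log t)^{-\gamma}.
\]
By Proposition \ref{P:gamma}(1), $G\equiv1$ when $p=1$. Therefore, for every $p\in[1,2)$ and $0\le t_1\le t_2$,
\begin{equation}\label{e:scal}
1\le\frac{U(t_2)}{U(t_1)}\le\frac{t_2+3}{t_1+3},\qquad c\le\frac{G(t_2)}{G(t_1)}\le C\Big(\frac{t_2+3}{t_1+3}\Big)^{q-1}.
\end{equation}
Let $\ell:=\log(\rho+3)$ and $\Lambda:=\log(r+3)$, so that $1\le\ell\le\Lambda$. Our test functions are
\[
f_i:=u\,g_i,\qquad g_i:=\ell^{-i/2}\,\Lambda^{\beta}\,e^{w(\theta)/\Lambda},\qquad i=1,2,
\]
extended by zero outside $W$. By Lemma \ref{L:w}, the derivatives of order $j\le3$ of $\ell$, $\Lambda$ and $w$ are $O(\rho^{-j})$ for $j\ge1$. Hence
\begin{equation}\label{e:dg}
|\nabla^j\log g_i|\le C\ell^{-1}\rho^{-j},\qquad j=1,2,3 .
\end{equation}
It follows that $f_i$ is locally Lipschitz on $\R^2$ and $|\nabla f_i(y)|\le CG(|y|)$. By \eqref{e:scal}, for $\delta(x)\ge2$ and $y\in\R^2$,
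\begin{equation}\label{e:df}
|\nabla f_i(y)|\le C\,\frac{\ell(x)f_i(x)}{\rho(x)}\Big(1+\frac{|y-x|}{\rho(x)}\Big)^{q-1}.
\end{equation}

We first apply to $f_i$ the operator
\[
\cL f(x):=\frac12\tr\big(\Sigma_0\nabla^2f(x)\big)+\int_{|z|>1}\big(f(x+z)-f(x)\big)\,\Pi(dz).
\]

\begin{lem}\label{L:Lf}
For $i=1,2$, on the set $\{\delta\ge2\}$ we have
\[
\frac{\cL f_i}{f_i}=\frac{1-i}2\,\cH\log\rho+O\big(\rho^{-2}\ell^{-1}\big).
\]
\end{lem}

\begin{proof}
Write $f=f_i$, $g=g_i$ and $\phi=\log g$. Fix $x$ with $\delta(x)\ge2$. Functions written without an argument are evaluated at $x$. We freeze the slowly varying factor and consider the remainder
\[
\psi(y):=f(y)-g(x)u(y)=u(y)\big(g(y)-g(x)\big).
\]
By \eqref{e:dg},
\begin{equation}\label{e:psi1}
|\nabla^j\psi|\le Cf\,\ell^{-1}\rho^{-j}\quad\text{in }B(x,\delta/2),\qquad 0\le j\le3 .
\end{equation}
We claim that
\begin{equation}\label{e:psi2}
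|\psi(x+z)|\le Cf\,\ell^{-1}(|z|/\rho)^q,\qquad |z|\ge\delta/2 .
\end{equation}
We may assume that $y:=x+z\in W$. Put $t:=4|z|/\rho\ge1$ and
\[
A:=e^{\ell(y)-\ell(x)},\qquad B:=e^{\Lambda(y)-\Lambda(x)},\qquad \Theta:=1+|\log A|+|\log B| .
\]
Since $\ell,\Lambda\ge1$, the ratios $\ell(y)/\ell(x)$ and $\Lambda(y)/\Lambda(x)$ lie in $[\Theta^{-1},\Theta]$. Thus $g(y)\le C\Theta^Cg(x)$ and $|\phi(y)-\phi(x)|\le C\Theta^2/\ell$. Consequently,
\[
|\psi(y)|\le C\,u(y)\,g\,\Theta^C\ell^{-1}\le Cf\,\ell^{-1}AB^{p-1}\Theta^C .
\]
We have $A,B\le Ct$. If $|z|\le|x|/2$, then $B\ge1/2$. Otherwise $|x|\le t\rho$, and $|y|\ge\rho(y)$ gives $B\ge A/t$. In both cases $\Theta\le C(1+|\log A|+\log t)$. Hence $AB^{p-1}\Theta^C\le Ct^p(1+\log t)^C\le Ct^q$, which proves \eqref{e:psi2}.

To compute $\cL\psi(x)$, use Taylor's formula, \eqref{e:iso} and \eqref{e:psi1} for $1<|z|\le\delta/2$, and \eqref{e:psi2} for $|z|>\delta/2$. Since $\Delta\psi=\Delta f$ at $x$ and $|\ell-\log(\delta/2)|\le C$, we get
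\[
\cL\psi=\log(\delta/2)\,\Delta\psi+O(f\rho^{-2}\ell^{-1})=\ell\,\Delta f+O(f\rho^{-2}\ell^{-1}).
\]
Taylor's formula for $|z|\le1$ also gives $\cL u=\cA u+O(u\rho^{-3})$. Together with \eqref{e:Hexp} and \eqref{e:dg}, this yields
\begin{equation}\label{e:step}
\frac{\cL f}f=\ell\,\cH\phi+\frac{\cA u}u+O(\rho^{-2}\ell^{-1}).
\end{equation}

Now $\phi=-\frac i2\log\ell+\beta\log\Lambda+w/\Lambda$. We have $|\nabla\log u|\le C/\rho$, $\cH\ell=\cH\log\rho+O(\rho^{-3})$ and $\cH\Lambda=2pr^{-2}+O(\rho^{-3})$. So the chain rule, \eqref{e:Hw} and \eqref{e:ode} give
\[
\cH\phi=-\frac i{2\ell}\,\cH\log\rho+\frac{2p\beta r^{-2}+\cH w}\Lambda+O(\rho^{-2}\ell^{-2})
=-\frac i{2\ell}\,\cH\log\rho-\frac{\omega}{r^2\Lambda}+O(\rho^{-2}\ell^{-2}).
\]
Inserting this and \eqref{e:omega} into \eqref{e:step}, we arrive at
\[
\frac{\cL f}f=\frac{1-i}2\,\cH\log\rho+\Big(1-\frac\ell\Lambda\Big)\frac\omega{r^2}+O(\rho^{-2}\ell^{-1}).
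\]
Finally, $0\le1-\ell/\Lambda\le\ell^{-1}\log(r/\rho)$, and $r^{-2}|\omega|\le C\rho^{-2}(\rho/r)\log(2r/\rho)$ by \eqref{e:omegabd}. So the middle term is also $O(\rho^{-2}\ell^{-1})$.
\end{proof}

Next we compare $\cL$ with the generator of the killed walk. This includes the possibility that the particle leaves $W$ and comes back within one cycle.

\begin{lem}\label{L:Qf}
For $i=1,2$, on the set $\{\delta\ge2\}$ we have $|Qf_i-f_i-\lambda\cL f_i|\le Cf_i\,\rho^{-2-\eps}$.
\end{lem}

\begin{proof}
We keep the conventions of the previous proof. Let
\[
\widetilde f(z):=f(x+z)-f(x)-z\cdot\nabla f(x)-\tfrac12\,z\cdot\nabla^2f(x)z .
\]
By \eqref{e:dg} for $|z|\le\delta/2$, and by \eqref{e:df} for $|z|>\delta/2$, we have $|\nabla\widetilde f(z)|\le \mathsf m(|z|)$ with
\[
\mathsf m(t):=C\ell f\rho^{-2}\,t\,(1\wedge t/\rho).
\]
Lemma \ref{L:D} therefore gives
\[
\big|\lambda^{-1}\big(\E f(x+X)-f(x)\big)-\cL f(x)\big|=|\cD^*\widetilde f|\le C\ell f\rho^{-2-\eps}.
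\]

It remains to bound $\E_x[f(Z_1);\zeta=1]$. First suppose that $R\ge\delta/2$. Then $K\ge\delta/2$, and \eqref{e:df} gives $f(x+X)\le C\ell f\,(K/\rho)^q$. For $q<s'<2$, H\"older's inequality and Lemma \ref{L:mom} yield
\[
\rho^{-q}\,\E[K^q;R\ge\delta/2]\le\rho^{-q}\,\|K\|_{s'}^q\,\p(R\ge\delta/2)^{1-q/s'}\le C\rho^{-q-(2+\eps)(1-q/s')}.
\]
The exponent is less than $-2$ if $s'$ is close to $2$.

Next suppose that $R<\delta/2$ and $\zeta=1$. The path stays in $W$ until its longest flight, so some point within distance $R$ of $x+X$ lies outside $W$. Hence $K\ge\delta/2$. Since $f$ vanishes at that point, \eqref{e:df} gives $f(x+X)\le C\ell f\rho^{-q}RK^{q-1}$. With $s'':=(2+\eps)/(1+\eps)<2$,
\[
\rho^{-q}\,\E[RK^{q-1};K\ge\delta/2]\le\rho^{-q}\,\|R\|_{2+\eps}\,\big\|K^{q-1}\mathbf 1_{\{K\ge\delta/2\}}\big\|_{s''}\le C\rho^{-1-2/s''}.
\]
This exponent is also less than $-2$. The factor $\ell$ is absorbed by decreasing $\eps$.
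\end{proof}

\begin{prop}\label{P:V}
There is a function $V_0:W\to[0,\infty)$ such that $QV_0=V_0$, $V_0\le Ch$, and $V_0(x)\sim f_1(x)$ as $\delta(x)\to\infty$. Moreover, $Q^kh\le Ch$ for all $k\ge0$.
\end{prop}

\begin{proof}
Recall that $f_2=\ell^{-1/2}f_1$. By Lemmas \ref{L:Lf} and \ref{L:Qf} and by \eqref{e:Hrho}, for large $\rho$,
\[
|Qf_1-f_1|\le Cf_1\rho^{-2}\ell^{-1},\qquad Qf_2-f_2\le-cf_1\rho^{-2}\ell^{-1/2}.
\]
Hence there is $\rho_0\ge4$ such that, on $\{\rho\ge\rho_0\}$ and for every $A\ge1$,
\begin{equation}\label{e:barr}
Q(f_1+f_2)\le f_1+f_2,\qquad Q(f_1-Af_2)\ge f_1-Af_2 .
\end{equation}
Fix $y_0\in W$ with $\delta(y_0)\ge\rho_0$, and put $h_+(x):=(f_1+f_2)(x+y_0)$ for $x\in W$. By \eqref{e:super}, $\rho(x+y_0)\ge\rho_0$, and $h_+\asymp h$ on $W$. A path which stays in $W$ still does so after translation by $y_0$. Thus \eqref{e:barr} gives $Qh_+\le h_+$ on all of $W$. This proves the last claim.

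By \eqref{e:dg}, $f_1(x+y_0)=f_1(x)(1+O(1/\rho(x)))$ for large $\rho(x)$. Therefore $h_+\sim f_1$ as $\rho\to\infty$, and there is $\rho_1\ge\rho_0$ such that $h_+\ge f_1$ on $\{\rho\ge\rho_1\}$. Put
\[
h_-:=(f_1-Af_2)\vee0,\qquad A:=\sqrt{\log(\rho_1+3)} .
\]
Then $h_-=0$ on $\{\rho\le\rho_1\}$. So $h_-\le h_+$ and, by \eqref{e:barr}, $Qh_-\ge h_-$ on $W$. The sequence $Q^kh_+$ decreases to a function $V_0$ with $h_-\le V_0\le h_+$. Dominated convergence gives $QV_0=V_0$. Since also $h_-\sim f_1$, the proof is complete.
\end{proof}

\section{Upper bound estimates}\label{S:up}

In this section, we bound the survival probability and the moments of the killed walk. Put $h_k(x):=U(\delta(x)\vee a_k)\,G(|x|\vee a_k)$. By \eqref{e:scal}, for $x,y\in W$ and $1\le j\le k$,
\begin{gather}
\Psi(k,x)\asymp h(x)/h_k(x),\qquad h(y)\le Ch_k(x)\big(1+|y-x|/a_k\big)^q,\label{e:P1}\\
ca_k^{-q}\le\Psi(k,x)\le C\Psi(j,x)\le C(a_k/a_j)^q\,\Psi(k,x),\label{e:P2}\\
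\Psi(k,y)\le C(1+|y-x|)^q\,\Psi(k,x),\qquad h(y)\le C(1+|y-x|)^q\,h(x).\label{e:P3}
\end{gather}

\begin{prop}\label{P:up}
For all $x\in W$ and $k\ge1$, we have $\p_x(\zeta>k)\le C\Psi(k,x)$.
\end{prop}

\begin{proof}
Let $\alpha_k:=\sup_{x\in W}F(a_k)\p_x(\zeta>k)/h(x)$. This is finite because $\inf h>0$. Fix $\eta\in(0,1)$. If $\delta(y)\ge\eta a_k$, then also $|y|\ge\eta a_k$, and \eqref{e:scal} gives $h(y)\ge c_\eta F(a_k)$. So Proposition \ref{P:V} implies
\[
\p_x\big(\zeta>k,\ \delta(Z_k)\ge\eta a_k\big)\le C_\eta\,h(x)/F(a_k).
\]
The set $\{y\in W:\delta(y)<\eta a_k\}$ is covered by two strips of width $\eta a_k$. We use the Markov property at time $j:=\lfloor k/2\rfloor$, and the central limit theorem for the two normal components. This gives
\[
\p_x\big(\zeta>k,\ \delta(Z_k)<\eta a_k\big)\le\big(C\eta+o(1)\big)\,\p_x(\zeta>j),
\]
where $o(1)$ tends to zero as $k\to\infty$, uniformly in $x$. Since $F(a_k)\le CF(a_j)$, we can fix $\eta$ so that $\alpha_k\le C_\eta+\frac12\alpha_{\lfloor k/2\rfloor}$ for all large $k$. Hence $\sup_k\alpha_k<\infty$, that is,
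\begin{equation}\label{e:up1}
\p_x(\zeta>k)\le Ch(x)/F(a_k),\qquad x\in W,\ k\ge1 .
\end{equation}
This proves the proposition when $|x|\le a_k$.

The wedge $W$ is the intersection of two half-planes, and $\delta(x)$ is the distance from $x$ to the boundary of one of them. Applying \eqref{e:up1} to this half-plane, for which $G\equiv1$, we get $\p_x(\zeta>k)\le C(1\wedge U(\delta(x))/U(a_k))$. By \eqref{e:scal}, this proves the proposition when $|x|>a_k$.
\end{proof}

\begin{lem}\label{L:killmom}
For all $x\in W$ and $k\ge1$,
\[
\E_x\big[(1+|Z_k-x|/a_k)^s;\ \zeta>k\big]\le C\Psi(k,x).
\]
\end{lem}

\begin{proof}
Let $k_i:=\lfloor2^{-i}k\rfloor$. All sums below run over those $i\ge0$ for which $k_i\ge1$. The increment $Z_{k_i}-Z_{k_{i+1}}$ is independent of the event $\{\zeta>k_{i+1}\}$. By Minkowski's inequality, Lemma \ref{L:wip}, Proposition \ref{P:up} and \eqref{e:P2},
\begin{align*}
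\big\|\,|Z_k-x|\,\mathbf 1_{\{\zeta>k\}}\big\|_s
&\le\sum_i\|Z_{k_i}-Z_{k_{i+1}}\|_s\;\p_x(\zeta>k_{i+1})^{1/s}\\
&\le C\sum_ia_{k_i}\Psi(k_i,x)^{1/s}
\le Ca_k\Psi(k,x)^{1/s}\sum_i(a_{k_i}/a_k)^{1-q/s}.
\end{align*}
The last sum is bounded because $q<s$.
\end{proof}

\section{Lower bound estimates and asymptotics}\label{S:low}

In this section, we combine Lemma \ref{L:killmom} with the identity
\begin{equation}\label{e:harm}
V_0(x)=\E_x[V_0(Z_k);\zeta>k],\qquad k\ge1 .
\end{equation}

\begin{prop}\label{P:low}
There is $r_1>0$ such that $\p_x(\zeta>k)\ge c\,\Psi(k,x)$ whenever $\delta(x)\ge r_1$ and $k\ge1$.
\end{prop}

\begin{proof}
By Proposition \ref{P:V}, we can choose $r_1$ so that $V_0\ge ch$ on $\{\delta\ge r_1\}$. Then \eqref{e:harm}, \eqref{e:P1}, H\"older's inequality and Lemma \ref{L:killmom} give
\[
c\,\Psi(k,x)\le\E_x\big[(1+|Z_k-x|/a_k)^q;\zeta>k\big]\le C\,\p_x(\zeta>k)^{1-q/s}\,\Psi(k,x)^{q/s}.
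\]
The claim follows.
\end{proof}

Let $P^W_t$ be the semigroup of standard Brownian motion killed on leaving $W$. We put $P^W_t\varphi=0$ on $\partial W$. Its kernel at time $1$ is
\[
p_1^W(re^{i\theta},r'e^{i\theta'})=\frac{2p}\pi\,e^{-(r^2+r'^2)/2}\sum_{j\ge1}I_{jp}(rr')\sin(jp\theta)\sin(jp\theta')
\]
(see \cite[Lemma 1]{BSm}). The modified Bessel functions satisfy $1\le I_a(y)\,\Gamma(a+1)(y/2)^{-a}\le e^y$, and $|\sin jp\theta|\le j\sin p\theta$. Hence, as $x\to0$ in $W$,
\[
\frac{p^W_1(x,y)}{u(x)}\longrightarrow\frac{2p}{\pi\,2^p\,\Gamma(1+p)}\,u(y)\,e^{-|y|^2/2}\qquad\text{in }L^1(dy).
\]
The limit is $c_p$ times the density of $\nu$. In particular, $P^W_11(x)\le C|x|^p$. By scaling, for bounded continuous $\varphi$ and $0<t\le1/2$,
\begin{equation}\label{e:BM}
t^{-p/2}\big|P^W_{1-t}\varphi(\sqrt t\,y)\big|\le C\|\varphi\|_\infty|y|^p,\qquad
\lim_{t\downarrow0}t^{-p/2}P^W_{1-t}\varphi(\sqrt t\,y)=c_p\,u(y)\int\varphi\,d\nu ,
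\end{equation}
and the convergence is uniform for bounded $y$.

\begin{prop}\label{P:asym}
For every $x\in W$ and every bounded continuous function $\varphi$,
\[
\lim_{k\to\infty}F(b_k)\,\E_x[\varphi(Z_k/b_k);\zeta>k]=c_p\,V_0(x)\int\varphi\,d\nu .
\]
\end{prop}

\begin{proof}
Let $\nu_k(dy):=F(b_k)\,\p_x(Z_k/b_k\in dy,\ \zeta>k)$. Lemma \ref{L:killmom} shows that
\begin{equation}\label{e:tight}
\sup_k\int(1+|y|)^s\,\nu_k(dy)<\infty .
\end{equation}
By Proposition \ref{P:V} and \eqref{e:scal}, $V_0(b_ky)/F(b_k)\le C(1+|y|)^q$. This ratio converges to $u(y)$ uniformly on bounded subsets of $W$. Indeed, on $\{\delta(y)\ge\eta,\ |y|\le A\}$ this follows from $V_0\sim f_1$. On $\{\delta(y)<\eta,\ |y|\le A\}$ both the ratio and $u(y)$ are at most $C_A\eta$ for large $k$. Therefore \eqref{e:harm} and \eqref{e:tight} give
\begin{equation}\label{e:umass}
\lim_{k\to\infty}\int u\,d\nu_k=V_0(x).
\end{equation}

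Fix $t\in(0,1/2]$ and put $j:=\lfloor tk\rfloor$. By the Markov property,
\[
\int\varphi\,d\nu_k=\frac{F(b_k)}{F(b_j)}\int\E_{b_jy}\big[\varphi(Z_{k-j}/b_k);\ \zeta>k-j\big]\,\nu_j(dy).
\]
As $k\to\infty$, we have $b_j/b_k\to\sqrt t$ and $F(b_k)/F(b_j)\to t^{-p/2}$. A Brownian path started in $\overline W$ almost surely either stays in $W$ during $[0,1-t]$ or visits the complement of $\overline W$ before time $1-t$. So Lemma \ref{L:wip} implies that the integrand converges to $P^W_{1-t}\varphi(\sqrt t\,y)$. This also holds along any sequence of points $y_k\in W$ which converges to $y\in\overline W$, so the convergence is uniform on bounded sets. By \eqref{e:tight},
\[
\int\varphi\,d\nu_k=\int t^{-p/2}P^W_{1-t}\varphi(\sqrt t\,y)\,\nu_j(dy)+o(1).
\]
By \eqref{e:BM} and \eqref{e:tight}, the integral on the right differs from $c_p\int u\,d\nu_j\int\varphi\,d\nu$ by a quantity which tends to zero with $t$, uniformly in $j$. We conclude by \eqref{e:umass}, letting first $k\to\infty$ and then $t\downarrow0$.
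\end{proof}

\section{Survival probability of the Lorentz gas}\label{S:gas}

In this section, we transfer the results from cycles to collisions. By \eqref{e:cycle}, the sequence $(\kappa\circ T^j)_{j\ge0}$ under $\mu$ can be realized as follows. Take a cycle biased by its length $L$, choose one of its flights uniformly, and keep this flight and the later ones. Call this word the \emph{initial piece}, and append independent cycles to it. Let $L_0$, $X_0$ and $K_0$ be the number of flights, the displacement and the total length of the initial piece. Then
\begin{equation}\label{e:delay}
\E e^{cL_0}<\infty,\qquad \E K_0^s\le\lambda^{-1}\E[LK^s]<\infty .
\end{equation}
Let $E_x$ be the event that the initial piece, started from $x$, stays in $W$. We write $\p^\mu_x$ for the law under which $Z_0=x+X_0$, and $\zeta=0$ outside $E_x$. Thus
\begin{equation}\label{e:delay2}
\p^\mu_x(\zeta>k)=\E\big[\p_{x+X_0}(\zeta>k);\,E_x\big].
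\end{equation}
Put $N_k:=L_0+L_1+\dots+L_k$. Then $\{\zeta>k\}=\{\tau_x>N_k\}$. By Chernoff's bound, for every $\eta>0$,
\begin{equation}\label{e:LD}
\p(|N_k-\lambda k|>\eta k)\le C_\eta e^{-c_\eta k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:two}]
(1) By \eqref{e:delay2}, Proposition \ref{P:up}, \eqref{e:P3} and \eqref{e:delay}, we have $\p^\mu_x(\zeta>k)\le C\Psi(k,x)$. For $n\ge2\lambda$, take $k:=\lfloor n/(2\lambda)\rfloor$. Then \eqref{e:LD} and \eqref{e:P2} give
\[
\mu(\tau_x>n)\le\p^\mu_x(\zeta>k)+\p(N_k>n)\le C\Psi(k,x)+Ce^{-cn}\le C\Psi(n,x).
\]
For $n<2\lambda$ the upper bound is trivial, since $\Psi(n,x)\asymp1$.

For the lower bound, choose $A$ with $\p(K_0\le A)\ge1/2$, and let $\delta(x)\ge r_1+A$. On $\{K_0\le A\}$ the event $E_x$ holds and $\delta(x+X_0)\ge r_1$. Since $N_n\ge n$, Proposition \ref{P:low} and \eqref{e:P3} give
\[
\mu(\tau_x>n)\ge\p^\mu_x(\zeta>n)\ge c\,\Psi(n,x).
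\]

(2) Choose $y_1\in W$ such that $\delta(y_1)$ exceeds the bound on the distance between $S_n$ and the $n$-th collision point. Let $\delta(x)$ be so large that (1) applies at $x\pm y_1$. If $\tau_{x-y_1}>n$, then the collision points up to the $n$-th one, translated by $x$, lie in $W$. By convexity, so do the flights between them. The durations of flights are bounded below. So we may take $n:=\lceil Ct\rceil$, and the lower bound follows from (1), \eqref{e:P2} and \eqref{e:P3}.

For the upper bound we may assume that $t$ is large. Let $n:=\lfloor\eta t\rfloor$ with a small constant $\eta$. If $\widetilde\tau_x>t$, then either $\tau_{x+y_1}>n$, or the first $n$ flights last longer than $t$. Their total duration is at most $C(n+K_0+\dots+K_n)$. By the Marcinkiewicz--Zygmund inequality, $\E|\sum_{i=1}^n(K_i-\E K)|^s\le Cn$. Hence, for small $\eta$, the second alternative has probability at most $Ct^{1-s}$. Since $s-1>q/2$, this is at most $C\Psi(t,x)$ by \eqref{e:P2}. The first alternative is covered by (1).
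\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Define
\[
V(x):=\E[V_0(x+X_0);\,E_x].
\]
By Proposition \ref{P:V} and \eqref{e:P3}, $V_0(x+X_0)\le C(1+K_0)^qh(x)$ on $E_x$. As $\delta(x)\to\infty$, almost surely $E_x$ holds eventually and $V_0(x+X_0)/f_1(x)\to1$. Since $h\asymp f_1$ for $\delta\ge2$, dominated convergence gives $V\sim f_1$. This is (2).

Fix $x\in W$ and a bounded Lipschitz function $\varphi$. Proposition \ref{P:asym}, \eqref{e:up1} and dominated convergence give
\begin{equation}\label{e:asymmu}
\lim_{k\to\infty}F(b_k)\,\E^\mu_x[\varphi(Z_k/b_k);\zeta>k]=c_p\,V(x)\int\varphi\,d\nu .
\end{equation}
Let $\eta\in(0,1/2)$ and $k_\pm:=\lfloor(1\pm\eta)n/\lambda\rfloor$. By \eqref{e:LD}, $N_{k_-}\le n\le N_{k_+}$ outside an event of probability $C_\eta e^{-c_\eta n}$. When these inequalities hold, $\zeta>k_+$ implies $\tau_x>n$, which in turn implies $\zeta>k_-$. Moreover, $|x+S_n-Z_{k_-}|$ is then at most the largest displacement during the cycles $k_-+1,\dots,k_+$. This displacement is independent of $\{\zeta>k_-\}$. By Lemma \ref{L:wip}, its mean is at most $C\sqrt\eta\,a_n$ for large $n$. Therefore
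\begin{align*}
&\Big|\int_{\{\tau_x>n\}}\varphi(S_n/a_n)\,d\mu-\E^\mu_x[\varphi(Z_{k_-}/a_n);\zeta>k_-]\Big|\\
&\quad\le\|\varphi\|_\infty\big(\p^\mu_x(k_-<\zeta\le k_+)+C_\eta e^{-c_\eta n}\big)
+C\Lip(\varphi)\big(\sqrt\eta+|x|/a_n\big)\,\p^\mu_x(\zeta>k_-).
\end{align*}
We multiply by $F(a_n)$ and use \eqref{e:asymmu} together with $b_{k_\pm}/a_n\to\sqrt{1\pm\eta}$. Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain
\[
\lim_{n\to\infty}F(a_n)\int_{\{\tau_x>n\}}\varphi(S_n/a_n)\,d\mu=c_p\,V(x)\int\varphi\,d\nu .
\]
Since $F(a_n)\sim2^\gamma n^{p/2}(\log n)^{p/2-\gamma}$, this proves (1) and (3).
\end{proof}

Corollary \ref{C:half} is the case $p=1$ of Theorem \ref{T:main}, combined with Proposition \ref{P:gamma}(1).

\begin{proof}[Proof of Corollary \ref{C:acute}]
For every $p'\in[1,2)$, the set $W$ is contained in a wedge of opening $\pi/p'$. So Theorem \ref{T:main}(1) gives $\mu(\tau_x>n)\le n^{-1+o(1)}$.

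For the lower bound, let $v\in\cV\cap W$ and $\eta:=\delta(v)/4$. By Lemma \ref{L:tail}, the first flight satisfies $|\kappa-a_nv|<\eta a_n$ with probability at least $ca_n^{-2}$ for large $n$. If, in addition, the remaining flights of the initial piece have total length greater than $\eta a_n$, then the biased cycle has $R>\eta a_n$. By Lemma \ref{L:mom} and H\"older's inequality, this has probability at most $\lambda^{-1}\E[L;R>\eta a_n]=o(a_n^{-2})$. Hence, with probability at least $ca_n^{-2}$, the event $E_x$ holds and $\delta(x+X_0)\ge2\eta a_n$. By Lemma \ref{L:wip}, the next $n$ cycles then stay in $W$ with probability bounded below. Thus $\mu(\tau_x>n)\ge c/(n\log n)$ for large $n$.
\end{proof}

\end{document}
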